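\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\tm}{\tilde\mu}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\title{Semiclassical inverse spectral problem for Rayleigh waves:\\
a proof by counting modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of de Hoop, Iantchenko, van der Hilst and Zhai states that, for a known constant Poisson ratio and under generic conditions, the semiclassical spectrum of Rayleigh waves modulo $o(h^{5/2})$ determines an \textit{S}-wave speed with several wells. We give a simpler proof, which needs the spectrum only modulo $o(h^2)$. The modes are counted by a scalar Schr\"odinger operator, and the wells are told apart by varying the wavenumber at fixed phase velocity.
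\end{abstract}

\section{Introduction}

We consider the recovery of the \textit{S}-wave speed of an isotropic half space from the dispersion of its Rayleigh waves. Let $Z\in\R^-=\,]-\infty,0]$ be the vertical coordinate, and let $\lambda(Z),\mu(Z)$ be the Lam\'e moduli divided by the density, so that the speed in question is $\sqrt\mu$. In the model of \cite{dHINZ}, the squared phase velocities at horizontal wave vector $\xi$ are the eigenvalues of a $2\times2$ differential operator $H_h$ on $\R^-$, where $h=|\xi|^{-1}$.

De Hoop, Iantchenko, van der Hilst and Zhai \cite{R} recover $\mu$ from these eigenvalues as $h\to0$. They build on their work on Love waves \cite{L} and on that of Colin de Verdi\`ere \cite{CdV11} on scalar operators; for a single scalar well, see also \cite{GW}. Their proof uses Airy asymptotics for a $4\times4$ system, a pseudodifferential diagonalization to second order, a trace formula together with an analysis of its microsupport, and a third-order differential equation.

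None of these four steps is needed here. With dilatation and rotation as unknowns, the eigenvalues are counted by the index of a Schr\"odinger form. The second-order correction is read off from a $2\times2$ determinant, and the \textit{P} wave is removed by completing a square. At fixed energy, the count is then a sum of integer parts of almost linear functions of $1/h$, which Dirichlet's approximation theorem separates. A contraction estimate replaces the differential equation. The only semiclassical results that we quote concern a scalar Schr\"odinger operator with one well. They are stated in Section~\ref{ss:count}.

Several ideas are borrowed. The functions $\Phi,\Psi$ of Section~\ref{ss:rec}, their recovery through Abel transforms, the symmetry defect and the reconstruction by increasing energy come from \cite{CdV11}. Nearly decoupled \textit{P} and \textit{S} unknowns are classical in seismology \cite{Ri}. An exact, nonselfadjoint reduction of the Rayleigh system to Sturm--Liouville form is due to Pekeris and Markushevich; see \cite{dHI}. Our symmetric reduction is a duality of Birman--Schwinger type. Counting formulas with one integer part for each well appear, for scalar operators, in \cite{VN}. Removing frequencies one at a time is a familiar device; see, for example, \cite[Appendix B]{HP}.

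Section~\ref{s:set} contains the assumptions and the theorem. The counting formula is derived in Section~\ref{s:BS} and inverted in Section~\ref{s:inv}. The contraction estimate is in the appendix.

\section{Semiclassical setting for Rayleigh waves}\label{s:set}

\subsection{The operator and the profile}

Put $D=h\,\mathrm d/\mathrm dZ$. In the unknowns $u=(u_1,u_2)=(-\mathrm i\varphi_2,\varphi_3)$, the operator $H_{0,h}$ of \cite{R} reads
\begin{equation}\label{H}
H_hu=\begin{pmatrix}
-D\big(\mu(Du_1+u_2)\big)-\lambda Du_2+(\lambda+2\mu)u_1\\[2pt]
-D\big((\lambda+2\mu)Du_2-\lambda u_1\big)+\mu(Du_1+u_2)
\end{pmatrix}.
\end{equation}
Its domain consists of those $u\in H^2(\R^-)$ for which
\begin{equation}\label{bc}
Du_1+u_2=0,\qquad (\lambda+2\mu)Du_2=\lambda u_1\qquad\text{at }Z=0.
\end{equation}
The coefficients are real, so we work with real functions.

\begin{assumption}\label{A1}
Poisson's ratio $\nu$ is a known constant, so that $\lambda+2\mu=\kappa\mu$ with $\kappa=2(1-\nu)/(1-2\nu)$. The function $\mu$ is smooth, equals a constant $\mu_I$ for $Z\le Z_I$, and satisfies
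\[
0<E_0:=\mu(0)\le\mu(Z)<\mu_I\le\kappa E_0\qquad\text{for }Z_I<Z\le0 .
\]
\end{assumption}

\begin{assumption}\label{A2}
In $]Z_I,0[$ the function $\mu$ has finitely many critical points. They are nondegenerate and have distinct values.
\end{assumption}

In particular $\kappa>1$. The operator $H_h$ is selfadjoint, and its spectrum below $\mu_I$ is discrete \cite{dHINZ}. We list it with multiplicities as $\lambda_0(h)\le\lambda_1(h)\le\cdots$.

\subsection{Wells and actions}

For $E_0\le e<\mu_I$, a \emph{well of level $e$} is a connected component of $\{\mu\le e\}$. The one containing $0$ is the \emph{half well}, and the others are \emph{full wells}. A full well is either a single point, namely a local minimum, or an interval with $\mu'\ne0$ at both ends.

For $E\ge e$ close to $e$, each well of level $E$ contains exactly one well $W$ of level $e$, and we call it $W(E)$. It is obtained by adding to $W$ two \emph{flanks} (one for the half well), on which $\mu'\neq0$. Its action is
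\[
S_W(E)=\frac1\pi\int_{W(E)}\sqrt{\frac E\mu-1}\dd Z ,
\qquad\text{and}\qquad
2\pi S_W'(E)=\int_{W(E)}\frac{\mathrm dZ}{\sqrt{\mu(E-\mu)}}
\]
is the classical period. If $W$ is full and contains no critical point of value $e$, then $S_W$ is smooth up to $E=e$.

\begin{assumption}[weak transversality]\label{A3}
If $W\ne W'$ are full wells of level $e$, and neither contains a critical point of value $e$, then $S_W-S_{W'}$ does not vanish to infinite order at $e$.
\end{assumption}

\begin{assumption}[symmetry defect]\label{A4}
If $[X_-,X_+]$ is a full well with $X_-<X_+$ and $\mu^{(n)}(X_-)=(-1)^n\mu^{(n)}(X_+)$ for all $n$, then $\mu$ is even about $\frac12(X_-+X_+)$ in a neighborhood of this well.
\end{assumption}

\subsection{Semiclassical spectrum}

\begin{definition}
Two profiles $\mu,\tm$ have the same semiclassical spectrum modulo $o(h^N)$ below $E_*$ if, for every $E<E_*$, we have $\lambda_\alpha(h)-\tilde\lambda_\alpha(h)=o(h^N)$ as $h\to0$, uniformly over those $\alpha$ for which either eigenvalue is at most $E$.
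\end{definition}

Here and below, a tilde marks the objects attached to $\tm$. As in \cite{R}, $h=|\xi|^{-1}$ is a continuous parameter.

\begin{theorem}\label{main}
Let $\mu$ and $\tm$ satisfy Assumptions~\ref{A1} and~\ref{A2} with the same $\nu$, and let $\mu$ satisfy Assumptions~\ref{A3} and~\ref{A4}. If they have the same semiclassical spectrum modulo $o(h^2)$ below $E_*=\min(\mu_I,\tm_I)$, then $\mu=\tm$. In particular, $\mu$ is determined by its semiclassical spectrum modulo $o(h^{5/2})$ below $\mu_I$.
\end{theorem}

\begin{remark}
Assumptions~\ref{A1}, \ref{A2} and~\ref{A4} are contained in those of \cite{R}. Assumption~\ref{A3} follows from weak transversality of the periods, and puts no condition on the half well.

One point of interpretation arises. In \cite{R}, weak transversality is worded on the open intervals between critical values. It is also used at their end points, to decide which period continues a given one from the preceding interval \cite[Section 4.1]{R}. We therefore read it as including an end point whenever both periods are smooth there, as \cite[Section 10.1.3]{CdV11} does explicitly at minima. The two readings matter for Theorem~\ref{main} only if two actions have contact of infinite order exactly at a critical value that belongs to neither well. They could then be interchanged above that value without loss of smoothness, and we make no claim in that case.
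\end{remark}

\section{Bohr--Sommerfeld counting}\label{s:BS}

\subsection{Dilatation and rotation}

Set
\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
M=\begin{pmatrix}\kappa\mu&0\\0&\mu\end{pmatrix},\qquad
A=1-\sigma D,\qquad A^*=1+\sigma D .
\]
Up to constant factors, the components of $Au$ are the dilatation and the rotation. Subtracting $A^*MAu$ from \eqref{H} leaves $2\mu\sigma Du-2D(\mu\sigma u)$. Thus \eqref{H} and \eqref{bc} become
\begin{equation}\label{fact}
H_h=A^*MA-2h\mu'\sigma,\qquad MAu=2E_0u\quad\text{at }Z=0 .
\end{equation}
For $2h\sup|\mu'|<E<\mu_I$ the matrix $G=E+2h\mu'\sigma$ is positive, and we define on $H^1(\R^-;\R^2)$ the form
\[
q_E(w)=\int_{\R^-}\big(G^{-1}A^*w\cdot A^*w-M^{-1}w\cdot w\big)\dd Z-\frac h{2E_0}\,\sigma w(0)\cdot w(0).
\]
Its index, $\ind q_E$, is the largest dimension of a subspace on which it is negative definite.

\begin{lemma}\label{dual}
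If $2h\sup|\mu'|<E'<E<\mu_I$, then $H_h$ has exactly $\ind q_E-\ind q_{E'}$ eigenvalues in $[E',E[$.
\end{lemma}

\begin{proof}
Integration by parts shows that $w$ is in the kernel of $q_E$ if and only if $u=G^{-1}A^*w$ satisfies $MAu=w$ and $w(0)=2E_0u(0)$. By \eqref{fact}, the map $u\mapsto MAu$ is therefore an isomorphism of $\ker(H_h-E)$ onto $\ker q_E$.

The form $q_E$ is closed and bounded below. Its essential spectrum is positive, since for $Z\le Z_I$ it has constant coefficients and symbol $(1+\zeta^2)/E-M^{-1}\ge1/E-1/\mu_I$. Its min-max values $m_j(E)$ are continuous, and they are nonincreasing because $G^{-1}$ decreases with $E$. Exactly $\dim\ker(H_h-E)$ of them vanish at $E$. Each vanishes at most once, since the eigenvalues of $H_h$ fill no interval. So the eigenvalues in $[E',E[$ correspond to the $j$ with $m_j(E')\ge0>m_j(E)$.
\end{proof}

\subsection{Elimination of the \textit{P} wave}

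Fix $E\in\,]0,\mu_I[$ and put
\begin{equation}\label{V}
V=1-\frac E\mu,\qquad
V_2=\frac1E\Big(2\mu''-\frac{4(\mu')^2}{(\kappa-1)\mu}\Big),
\end{equation}
\[
\gamma=\sqrt{1-\frac E{\kappa\mu}},\qquad
\beta=1-\frac E{2E_0},\qquad b=\frac{\beta^2}{\gamma(0)} .
\]
By Assumption~\ref{A1}, $\gamma\ge\gamma(0)>0$. Let $n(t,a)$ be the number of eigenvalues below $t$ of the scalar operator $L=-D^2+V+h^2V_2$ on $\R^-$ with boundary condition $Dy(0)=ay(0)$. Its form is
\[
\ell_a(y)=\int_{\R^-}\big((Dy)^2+(V+h^2V_2)y^2\big)\dd Z-ha\,y(0)^2 .
\]

\begin{lemma}\label{scalar}
If $E_h=E+o(h^2)$, there are $C>0$ and $\varepsilon=o(h^2)$ such that, for small $h$,
\[
n(-\varepsilon,b-Ch)\le\ind q_{E_h}\le n(\varepsilon,b+Ch).
\]
\end{lemma}

\begin{proof}
We allow $C$ and $\varepsilon=o(h^2)$ to increase from line to line. Write $\|y\|_1^2=\|Dy\|^2+\|y\|^2$, and note that $h|y(0)|^2\le2\|y\|\,\|Dy\|$. Clearly $|q_{E_h}(w)-q_E(w)|\le\varepsilon\|w\|_1^2$.

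Substitute $w=G^{1/2}v$. Since $G$, $G'$ and $\sigma$ commute, $G^{-1/2}A^*w=\sigma Dv+Bv$ with $B=1+h^2\mu''G^{-1}$. Expanding the square and integrating the cross term gives
\begin{equation}\label{schr}
q_E(w)=\int_{\R^-}\big(|Dv|^2+(B^2-h\sigma B'-K)v\cdot v\big)\dd Z
+h\,\sigma\Big(B-\frac G{2E_0}\Big)v\cdot v\Big|_{Z=0},
\end{equation}
where $K=G^{1/2}M^{-1}G^{1/2}$. Here $B^2-h\sigma B'=1+2h^2\mu''/E+\cO(h^3)$ and $B-G/(2E_0)=\beta+\cO(h)$.

The symmetric matrix $K$ is smooth in $(Z,h)$. At $h=0$ it equals $EM^{-1}$, which is diagonal with distinct entries. Hence it is diagonalized by a rotation $\Omega(Z)=1+\cO(h)$ with $\Omega'=\cO(h)$. From
\[
\operatorname{tr}K=\frac E{\kappa\mu}+\frac E\mu,\qquad
\det K=\frac{E^2-4h^2(\mu')^2}{\kappa\mu^2}
\]
we read off
\[
\Omega^TK\Omega=\diag\Big(\frac E{\kappa\mu}-\delta,\ \frac E\mu+\delta\Big),\qquad
\delta=\frac{4h^2(\mu')^2}{(\kappa-1)E\mu}+\cO(h^4).
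\]
Put $v=\Omega y$. As $\Omega^T\Omega'$ is antisymmetric and $\cO(h)$,
\[
\big|\,\|Dv\|^2-\|Dy\|^2\big|\le Ch^2\|y_1\|_1\|y_2\|_1+Ch^4\|y\|^2
\le Ch\|y_1\|_1^2+Ch^3\|y_2\|_1^2 .
\]
Finally, the form
\[
P(y_1)=\int_{\R^-}(Dy_1-\gamma y_1)^2\dd Z+h\gamma(0)y_1(0)^2
=\int_{\R^-}\big((Dy_1)^2+(\gamma^2+h\gamma')y_1^2\big)\dd Z
\]
is comparable to $\|y_1\|_1^2$. Inserting all this in \eqref{schr}, we find that $q_{E_h}(w)$ lies between the two forms
\[
(1\pm Ch)P(y_1)+2h\beta\,y_1(0)y_2(0)+\ell_{\mp Ch}(y_2)\pm\varepsilon\|y_2\|_1^2 .
\]

These forms are positive definite in $y_1$, so minimizing over $y_1$ does not change their indices. The minimum is attained at a solution of $Dy_1=\gamma y_1$, and the first two terms then contribute $-hb\,y_2(0)^2/(1\pm Ch)$. Hence $\ind q_{E_h}$ lies between the indices of $\ell_{b\mp Ch}\pm\varepsilon\|\cdot\|_1^2$. For bounded $a$ we have $\|y_2\|_1^2\le2\ell_a(y_2)+C\|y_2\|^2$. We may therefore replace $\|\cdot\|_1$ by $\|\cdot\|$ after increasing $\varepsilon$, which proves the lemma.
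\end{proof}

Suppose that $E<E_0$. Then $V\ge1-E/E_0>0$, so $\ell_a$ is uniformly positive on the hyperplane $y(0)=0$, and $\ind q_{E_h}\le1$. Moreover, $\|Dy-ay\|^2\ge0$ gives
\[
\ell_a(y)\ge(1-E/E_0-a^2-Ch^2)\|y\|^2 .
\]
Since $b^2=1-(2-1/\kappa)E/E_0+\cO(E^2)$ and $\kappa>1$, the index is zero if $E$ is small. We fix such a small value $E_->0$ and let $N(E,h)$ be the number of eigenvalues of $H_h$ in $[E_-,E[$. Lemma~\ref{dual} shows that, for small $h$,
\begin{equation}\label{Nind}
N(E,h)=\ind q_E,\qquad\text{and no eigenvalue lies within $o(h^2)$ of $E_-$.}
\end{equation}

\subsection{The counting formula for multiple wells}\label{ss:count}

Let $E\in\,]E_0,\mu_I[$ be a noncritical value of $\mu$, and consider the wells of level $E$. We write $S_0$ for the action of the half well and set
\begin{equation}\label{theta}
\theta=\frac34+\frac1\pi\arctan\frac b{\zeta_0}\in\Big[\frac34,\frac54\Big[\,,\qquad \zeta_0=\sqrt{E/E_0-1}.
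\end{equation}
For each well $W$, choose a smooth $V_W$ on $\R$ (on $\R^-$ for the half well) that equals $V$ near $W$, is positive outside $W$ and is constant near infinity. Extend $V_2$ smoothly to $\R$ with compact support. Let $n_W(t)$ be the number of eigenvalues below $t$ of $L_W=-D^2+V_W+h^2V_2$, with $Dy(0)=ay(0)$ for the half well. We use two classical facts about these scalar operators.

\medskip\noindent
(a) \emph{The Bohr--Sommerfeld rule to second order} \cite{CdV05}, \cite[Section 6]{CdV11}. If $W$ is a full well, the eigenvalues of $L_W$ near $0$ are given, up to $\cO(h^3)$, by the solutions $t$ of
\[
\frac1{\pi h}\int\sqrt{t-V_W}\dd Z+\frac12+h\,r_W(t)=m,\qquad m\in\Z,
\]
where the integrals are over $\{V_W<t\}$ and
\begin{equation}\label{R}
r_W(t)=-\frac1{24\pi}\frac{\mathrm d}{\mathrm dt}\int\frac{V_W''\dd Z}{\sqrt{t-V_W}}
-\frac1{2\pi}\int\frac{V_2\dd Z}{\sqrt{t-V_W}} .
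\end{equation}
The eigenfunction has $m-1$ zeros, so this is the $m$th eigenvalue. We put $R_W=R_W(E)=r_W(0)$.

\medskip\noindent
(b) \emph{The connection formula at a simple turning point} \cite[Chapter 11]{Ol}, \cite{Ya}. If $W$ is the half well and $t=\cO(h^2)$, let $y$ solve $(-D^2+V_W+h^2V_2)y=ty$ and decay at $-\infty$. Define its continuous Pr\"ufer angle by $\cot\phi=Dy/(\zeta_0y)$, with $0<\phi<\pi$ near $-\infty$. Then $\phi(0)=\pi S_0/h+\pi/4+o(1)$.

\begin{proposition}\label{count}
For $k>0$ and real $\epsilon$, let
\[
\cN_\epsilon(k)=\lfloor kS_0+\theta+\epsilon\rfloor
+\sum_{W\ \mathrm{full}}\Big\lfloor kS_W+\frac12+\frac{R_W+\epsilon}k\Big\rfloor .
\]
If $E_h=E+o(h^2)$ and $\epsilon>0$, then $\cN_{-\epsilon}(1/h)\le N(E_h,h)\le\cN_\epsilon(1/h)$ for all small $h$.
\end{proposition}

\begin{proof}
By \eqref{Nind} and Lemma~\ref{scalar}, it suffices to prove these bounds for $n(t,a)$ with $t=o(h^2)$ and $a=b+\cO(h)$.

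Let $y$ be a normalized eigenfunction of $L$ with eigenvalue $t'\le h$, and let $\chi$ be a cutoff that vanishes near the wells. Then
\[
\int\big((D(\chi y))^2+(V+h^2V_2-t')\chi^2y^2\big)\dd Z=h^2\int(\chi')^2y^2\dd Z .
\]
Iterating with nested cutoffs shows that $y$ and $Dy$ are $\cO(h^\infty)$ in $L^2$ away from the wells. The same holds for each $L_W$. There are only $\cO(1/h)$ such eigenfunctions. Cutting them off and applying the min-max principle in both directions gives
\[
\sum_Wn_W(t-h^3)\le n(t,a)\le\sum_Wn_W(t+h^3).
\]
For a full well, (a) gives $n_W(t\pm h^3)=\lfloor S_W/h+\frac12+hR_W+o(h)\rfloor$. For the half well, Sturm's oscillation theorem says that $n_W$ is the number of integers $m\ge0$ with $m\pi+\operatorname{arccot}(a/\zeta_0)<\phi(0)$. By (b), this number is $\lfloor S_0/h+\theta+o(1)\rfloor$.
\end{proof}

\begin{remark}
The phase $\theta$ and the coefficient of $(\mu')^2$ in $V_2$ differ from what the formulas of \cite[Section 3]{R} would give; none of those formulas is used here. The boundary coefficient admits two checks. For constant $\mu$, the relation $b^2=V$ is Rayleigh's secular equation. At $E=2E_0$, where an \textit{S} wave reflects without conversion, $b=0$.
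\end{remark}

\section{Unique recovery of $\mu$ from the counting function}\label{s:inv}

Let $\mu,\tm$ be as in Theorem~\ref{main}, and take $E_-$ small enough for both. By \eqref{Nind} and the hypothesis on the spectra, for each $E\in\,]E_-,E_*[$ there is $\eta=o(h^2)$ with
\begin{equation}\label{data}
N(E-\eta,h)\le\tilde N(E,h)\le N(E+\eta,h).
\end{equation}
As $h\to0$, the count $N(E,h)$ stays bounded if $E<E_0$ and tends to infinity if $E>E_0$. Hence $E_0=\tilde E_0$, and consequently $\theta=\tilde\theta$.

\subsection{Separation of the wells}

\begin{lemma}\label{sep}
For all but finitely many levels $E\in\,]E_0,E_*[$, the following quantities are the same for $\mu$ and $\tm$: the action $S_0$; and, for every $s>0$, the number of full wells with $S_W=s$ and the sum of $R_W$ over these wells.
\end{lemma}

\begin{proof}
We exclude the critical values of both profiles. We also exclude the levels at which $\theta=1$, which solve the quartic equation $\beta^4=\gamma(0)^2\zeta_0^2$. Then $0<|\theta-1|\le\frac14$. By \eqref{data}, the single function $\cN(k)=\tilde N(E,1/k)$ obeys the bounds of Proposition~\ref{count} for both profiles.

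By Dirichlet's simultaneous approximation theorem, there are $k_n\to\infty$ such that $k_nS\to0$ modulo $1$ for every action $S$ of either profile. Put
\[
F(t)=\lfloor tS_0+\theta\rfloor+\sum_{W\ \mathrm{full}}\lfloor tS_W+\tfrac12\rfloor,\qquad t\in\R .
\]
No term of $F$ jumps at $0$. If none jumps at $t$, Proposition~\ref{count} with small $\epsilon$ gives
\[
F(t)=\lfloor\theta\rfloor+\lim_{n\to\infty}\big(\cN(k_n+t)-\cN(k_n)\big).
\]
Thus $F=\tilde F$ outside a discrete set.

The terms of the full wells are odd in $t$ away from their jumps, so there
\[
F(t)+F(-t)=\lfloor\theta+tS_0\rfloor+\lfloor\theta-tS_0\rfloor .
\]
The first positive jump of this function is at $|\theta-1|/S_0$, which determines $S_0$. After the term of the half well is removed from $F$, the first positive jump is at $1/(2\max S_W)$, and its height is the number of wells with that action. Removing these terms and repeating, we obtain all the actions with their multiplicities.

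Now let $s$ be the action of a full well. Since $2\theta\notin\Z$, we can choose the sign of $t_0=\pm1/(2s)$ so that $t_0S_0+\theta\notin\Z$. The terms of $F$ that jump at $t_0$ are then those with $S_W\in\{s,3s,5s,\dots\}$. Let $J$ be a small closed interval around $t_0$ that contains no other jump. For small $|\epsilon|$ and large $n$, each of these terms has one unit jump in $k_n+J$. Passing from $F$ to $\cN_\epsilon$ moves this jump to the left by $(R_W+\epsilon+o(1))/(k_nS_W)$, and leaves the other terms unchanged on $k_n+J$. Letting first $n\to\infty$ and then $\epsilon\to0$, we get
\[
\lim_{n\to\infty}k_n\int_{k_n+J}\big(\cN(k)-F(k)\big)\dd k=\sum_{S_W\in\{s,3s,5s,\dots\}}\frac{R_W}{S_W}.
\]
The left side is common to the two profiles. Downward induction on $s$ finishes the proof.
\end{proof}

\subsection{Reconstruction}\label{ss:rec}

We first continue one well a short way upward. The quantities $S_W,R_W$ depend only on the profile near $W$ and are unchanged by translation and reflection. So we may move $\tm$ by such an isometry before applying the next lemma to a full well.

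\begin{lemma}\label{local}
Let $W$ be a well of level $e$ of both profiles, with $\mu=\tm$ on $W$. Suppose that $S_W(E)=\tilde S_W(E)$ and, if $W$ is full, $R_W(E)=\tilde R_W(E)$ for all $E>e$ close to $e$. Then $\mu=\tm$ near $W$, possibly after reflecting $\tm$ about $W$ if $W$ is a full well consisting of one point.
\end{lemma}

\begin{proof}
We use the variables $U=-1/\mu$, $x=-1/E$ and $x_0=-1/e$, in which $V=E(U-x)$. For $u>x_0$ close to $x_0$, let $p_-(u)$ and $p_+(u)$ be the values of $|U'|$ at the points of the left and right flanks where $U=u$. These functions determine the flanks, since $|\mathrm dZ|=\mathrm du/p_\pm$. Put
\[
\Phi=\frac1{p_+}+\frac1{p_-},\qquad\Psi=p_++p_-,
\]
with $\Phi=1/p_-$ for the half well. Then
\begin{equation}\label{SPhi}
\frac{\pi}{\sqrt E}\,S_W(E)=\int_W\sqrt{x-U}\dd Z+\int_{x_0}^x\sqrt{x-u}\;\Phi(u)\dd u .
\end{equation}
By Fubini's theorem, the Abel transform
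\begin{equation}\label{abel}
Tg(x)=\int_{x_0}^x\frac{g(u)\dd u}{\sqrt{x-u}}\qquad\text{satisfies}\qquad T^2g(x)=\pi\int_{x_0}^xg(u)\dd u
\end{equation}
for integrable $g$. Subtracting the two versions of \eqref{SPhi} and differentiating gives $T(\Phi-\tilde\Phi)=0$, so $\Phi=\tilde\Phi$. This settles the half well.

For a full well, the equality $R_W=\tilde R_W$ gives $\Psi=\tilde\Psi$ on some interval $]x_0,x_1[$, as we prove in Appendix~\ref{app}. Hence $\Delta=p_+-p_-$ satisfies $\Delta^2=\Psi^2-4\Psi/\Phi=\tilde\Delta^2$.

If $\Delta$ has a zero of infinite order in $]x_0,x_1[$, Assumption~\ref{A4} applies to the well of that level, and $\Delta=\tilde\Delta=0$ near $x_0$. Otherwise $\tilde\Delta=\pm\Delta$ with a fixed sign, because a change of sign at a zero of finite order would destroy smoothness. So near $x_0$ either $\tilde p_\pm=p_\pm$, and we are done, or $\tilde p_\pm=p_\mp$. In the latter event there are two cases.

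\smallskip\noindent\textbf{Case I.} $W$ is a point. Then we reflect $\tm$ about it.

\smallskip\noindent\textbf{Case II.} $W$ is an interval. As $\mu=\tm$ on $W$, the functions $p_+$ and $\tilde p_+=p_-$ have the same Taylor series at $x_0$. So Assumption~\ref{A4} applies to $W$ itself, and $p_+=p_-$ near $x_0$. Again $\tilde p_\pm=p_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a level $e\in[E_0,E_*[$ \emph{matched} if there are a bijection $W\mapsto\tilde W$ between the wells of level $e$ of the two profiles and isometries $\tau_W$ of $W$ onto $\tilde W$ with $\tm\circ\tau_W=\mu$. We require that the half wells correspond, by the identity map.

\smallskip
\emph{Step 1. If $e$ is matched, so is every $E>e$ close to $e$.} For distinct full wells $W,W'$ of $\mu$ of level $e$, there are $c>0$ and $n$ such that
\begin{equation}\label{apart}
|S_W(E)-S_{W'}(E)|\ge c\,(E-e)^n\qquad\text{as }E\downarrow e .
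\end{equation}
This is Assumption~\ref{A3}, unless one of the wells, say $W$, contains the unique critical point of value $e$. If that point is a minimum, then $S_W(e)=0<S_{W'}(e)$. If it is a maximum, the period of $W$ tends to infinity while that of $W'$ stays bounded. So \eqref{apart} holds in all cases.

Let $W$ be full. By Lemma~\ref{sep}, for each $E>e$ close to $e$ we have $\tilde S_{\tilde W}(E)=S_{W'}(E)$ for some full well $W'$. If $W$ is a point, then $\tilde S_{\tilde W}(E)\to0$, which forces $W'=W$. If $W$ is an interval, then $\mu$ and $\tm\circ\tau_W$ agree on $W$, and hence to infinite order at its ends. By \eqref{SPhi}, $\tilde S_{\tilde W}(E)-S_W(E)=\cO((E-e)^\infty)$, and \eqref{apart} again forces $W'=W$.

Thus $\tilde S_{\tilde W}=S_W$. These actions are pairwise distinct by \eqref{apart}, so Lemma~\ref{sep} also gives $\tilde R_{\tilde W}=R_W$, and it gives equal actions for the half wells. Lemma~\ref{local} now extends the matching to a neighborhood of every well.

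\smallskip
\emph{Step 2. If all levels in $[E_0,e[$ are matched, so is $e$.} By Lemma~\ref{sep}, applied just above $e$, the two profiles have equally many wells of level $e$. For $e=E_0$ all wells are points, so this suffices.

Let $e>E_0$. As $E\uparrow e$, the wells of level $E$ increase to the components of $\{\mu<e\}$. Along a subsequence the bijection is fixed and the isometries converge. So the closures of the components of $\{\mu<e\}$ and of $\{\tm<e\}$ are matched.

If $\mu$ has a local maximum $Z_*$ of value $e$, two of these closures meet at $Z_*$ and form one well. Both of their isometries send $Z_*$ to a critical point of $\tm$ of value $e$, and there is only one such point. The two images lie on opposite sides of it, so the two isometries are restrictions of a single one. The same argument applies with $\mu$ and $\tm$ exchanged. Hence all wells of level $e$ that are not points are matched. The remaining wells are points, equally many for both profiles, so $e$ is matched.

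\smallskip
By Steps 1 and 2, the unmatched levels have no infimum in $[E_0,E_*[$, so there are none. In particular $\mu=\tm$ on every half well of level below $E_*$. This conclusion is symmetric in the two profiles, so we may suppose $E_*=\mu_I$. The half wells of $\mu$ exhaust $]Z_I,0]$, and thus $\mu=\tm$ on $[Z_I,0]$. Then $Z_I$ is a degenerate critical point of $\tm$. Assumption~\ref{A2} gives $Z_I\le\tilde Z_I$, so both profiles are constant for $Z\le Z_I$, and $\mu=\tm$.
\end{proof}

\appendix
\section{Determination of $\Psi$}\label{app}

We keep the notation of Lemma~\ref{local}, with $W$ full and $\Phi=\tilde\Phi$, and show that $\psi=\Psi-\tilde\Psi$ vanishes near $x_0$. Substituting $\mu=-1/U$ and $t-V=E(x+t/E-U)$ in \eqref{V} and \eqref{R} gives
\[
-24\pi\sqrt E\,R_W(E)=\frac{\mathrm d}{\mathrm dx}\int_{W(E)}\frac{U''\dd Z}{\sqrt{x-U}}
-12x\int_{W(E)}\Big(\frac{2U''}{U^2}+\frac{c\,(U')^2}{U^3}\Big)\frac{\mathrm dZ}{\sqrt{x-U}},
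\]
where $c=4/(\kappa-1)-4$. The parts of the integrals over $W$ are the same for both profiles. On the flanks, $U''|\mathrm dZ|=p_\pm'\dd u$ and $(U')^2|\mathrm dZ|=p_\pm\dd u$. Therefore $R_W=\tilde R_W$ reads
\begin{equation}\label{volt}
(T\psi')'=12x\;T\Big(\frac{2\psi'}{u^2}+\frac{c\,\psi}{u^3}\Big).
\end{equation}

We claim that $\psi(x_0)=0$ and that $\psi'$ is bounded near $x_0$. If $W$ is an interval, this holds because $p_\pm$ and $\tilde p_\pm$ are smooth up to $x_0$ and agree there. If $W$ is a point, take a Morse coordinate $r$, so that $U(Z(r))=x_0+r^2$ and $Z'(0)>0$. With $r=\sqrt{u-x_0}$ we have $p_\pm=2r/Z'(\pm r)$, whence
\[
\Phi\sim\frac{Z'(0)}r,\qquad\Psi=\cO(r),\qquad\Psi'=\frac2{rZ'(0)}+\cO(r).
\]
Since $\Phi=\tilde\Phi$, the constant $Z'(0)$ is the same for both profiles, and the claim follows.

Let $m=\sup|\psi'|$ on $]x_0,x_0+\delta]$, with $\delta$ small. On this interval $|\psi|\le m\delta$, the variable $u$ stays away from $0$, and $T$ has norm $2\sqrt\delta$ on bounded functions. The function $g=T\psi'$ vanishes at $x_0$, and \eqref{volt} gives $|g'|\le Cm\sqrt\delta$ with $C$ independent of $\delta$. By \eqref{abel}, $\pi\psi=Tg$, so $\pi\psi'=T(g')$. Hence $\pi m\le2C\delta m$. For small $\delta$ this forces $m=0$, that is, $\Psi=\tilde\Psi$. \qed

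\end{document}
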